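# Every zero in its own quantile: exact separation and local universality for finite free convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take any number of real-rooted polynomials, differentiate each down to degree $n$, and form their finite free convolution. We prove that the $k$-th zero of the result lies in the $k$-th $1/n$-quantile interval of the corresponding free convolution, and in its support. This holds for every $n$, with no further hypothesis. Under mild conditions we also determine the bulk zeros up to $o(1/n)$ and prove that the extreme zeros converge to the zeros of the Airy function.

## 1. Results

Dette and Studden [DS] found the limit distributions and the extreme zeros of the classical orthogonal polynomials with growing parameters, one growth regime at a time. By Rodrigues' formula, Jacobi polynomials come from high derivatives of real-rooted polynomials, and the limits in [DS] are now recognized as laws of free probability. The general problem is to locate the zeros of all polynomials obtained by differentiation and convolution. In this generality there is no three-term recurrence and no second-order differential equation.

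### Setting

Let $D=d/dx$. The finite free convolution is defined by
$$(f(D)x^n)\boxplus_n(g(D)x^n)=f(D)g(D)x^n .$$
For real-rooted inputs its zeros are real and lie in the sum of the convex hulls of the two zero sets [Wa, MSS].

Let $p_1,\dots,p_m$ be monic and real-rooted, of degrees $N_i\ge n\ge1$, with zero distributions $\mu_i$. Put $\tau_i=N_i/n$ and
$$r=q_1\boxplus_n\cdots\boxplus_n q_m,\qquad q_i=\frac{n!}{N_i!}D^{N_i-n}p_i .$$
Let $\lambda_1\le\dots\le\lambda_n$ be the zeros of $r$, and let $\mathcal N(x)=\#\{k:\lambda_k\le x\}$.

For a compactly supported probability measure $\nu$ write
$$G_\nu(z)=\int\frac{d\nu(a)}{z-a},\qquad F_\nu=1/G_\nu,\qquad U_\nu(z)=\int\log(z-a)\,d\nu(a).$$
Let $K_\nu$ be the inverse of $G_\nu$ near infinity, and let $R_\nu(g)=K_\nu(g)-1/g$. The free counterpart of $r$ is the probability measure $\mu$ with
$$R_\mu(g)=\sum_i R_{\mu_i}(g/\tau_i).$$
It is the free convolution of the free compressions of the $\mu_i$ [NS]. If all $N_i=n$, it is $\mu_1\boxplus\dots\boxplus\mu_m$. Transforms of $\mu$ carry no subscript, and those of $\mu_i$ carry the subscript $i$.

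**Theorem 1 (separation).** For all such data:

(a) $|\mathcal N(x)-n\mu(-\infty,x]|\le1$ for every real $x$.

(b) $\mathcal N(x)=n\mu(-\infty,x]$ for every $x\notin\operatorname{supp}\mu$.

Consequently, with $Q(u)=\inf\{x:\mu(-\infty,x]\ge u\}$,
$$\lambda_k\in\operatorname{supp}\mu,\qquad Q\Big(\frac{k-1}n+0\Big)\le\lambda_k\le Q\Big(\frac kn\Big)\qquad(1\le k\le n).\tag{1}$$

Thus the Kolmogorov distance from the zero distribution of $r$ to $\mu$ is at most $1/n$, whatever $m$, the degrees and the zeros may be. This is optimal within a factor 2, since that distance is at least $1/(2n)$ when $\mu$ has no atoms.

Let $r_M$ be the polynomial of degree $Mn$ built in the same way from $p_1^M,\dots,p_m^M$. It has the same free counterpart $\mu$. The algebraic core of the proof is the following.

**Theorem 2 (doubling).** $r_2(x)\le r(x)^2$ for all real $x$, and
$$\lambda_{2k-1}(r_2)\le\lambda_k(r)\le\lambda_{2k}(r_2)\qquad(1\le k\le n).$$

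To state the local results, put $H_i(w)=F_i(w)-w$. Subordination for free convolutions and convolution powers [Bi, BB] gives analytic maps $w_i:\mathbb C^+\to\mathbb C^+$, equal to $K_i(G(z)/\tau_i)$ near infinity, such that
$$F_i(w_i(z))=\tau_iF(z),\qquad F(z)=z+\sum_iH_i(w_i(z)).\tag{2}$$
With $\rho_i=H_i'(w_i(z))$, define
$$\Delta(z)=\prod_i(1+\rho_i)-\sum_i\tau_i\rho_i\prod_{l\ne i}(1+\rho_l).$$

We call a sequence of data *convergent* if $m$ is fixed, $n\to\infty$, the zeros of the $p_i$ are uniformly bounded, $\tau_i\to\tau_i^\infty<\infty$, and $\mu_i\to\mu_i^\infty$ weakly. A superscript $\infty$ marks objects built from the limits.

**Theorem 3 (local universality).** Take a convergent sequence in which $\sum_i\tau_i^\infty>1$ and each $\mu_i^\infty$ has at least three points in its support.

(a) *Bulk.* Suppose $G^\infty(x_0+i0)$ exists, is finite and is not real. Then $\mu^\infty$ has a positive analytic density $\varrho$ on an interval $\Omega$ around $x_0$, and uniformly for $\lambda_k\in\Omega$,
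$$n\varrho(\lambda_k)(\lambda_{k+1}-\lambda_k)\to1,\qquad n\mu(-\infty,\lambda_k]=k-\frac12-\frac{\arg\Delta^\infty(\lambda_k+i0)}{2\pi}+o(1).$$

(b) *Edge.* Let $L_i$ be the upper limit of the largest zero of $p_i$. Suppose that
$$K^\infty(g)=\frac1g+\sum_i\Big(K_i^\infty(g/\tau_i^\infty)-\frac{\tau_i^\infty}g\Big)$$
has a critical point $g^\infty$ with $0<g^\infty<\min_i\tau_i^\infty G_i^\infty(L_i+0)$. Then for large $n$ the function $K$ has a critical point $g_n\to g^\infty$, with $K''(g_n)$ bounded below by a positive constant. For each fixed $k$,
$$\lambda_{n+1-k}=K(g_n)+\mathfrak a_k\,\big(K''(g_n)/2\big)^{1/3}n^{-2/3}+o(n^{-2/3}),$$
where $0>\mathfrak a_1>\mathfrak a_2>\cdots$ are the zeros of $\operatorname{Ai}$.

### Previous results

*Global laws.* Along a convergent sequence, the zero distribution of $r$ tends weakly to $\mu^\infty$. This is due to Marcus [Ma] and Arizmendi–Perales [AP] for convolution, and to Steinerberger [St], Hoskins–Kabluchko [HK] and Arizmendi–Garza-Vargas–Perales [AGP] for differentiation. We use this theorem. Fujie [Fu] proved convergence in Kolmogorov distance for convolutions, without a rate.

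*Bounds at finite $n$.* Marcus, Spielman and Srivastava [MSS] bounded the largest zero of $p_1\boxplus_np_2$ by the right endpoint of $\operatorname{supp}(\mu_1\boxplus\mu_2)$. Leake and Ryder [LR] obtained inequalities of Weyl type for the interior zeros. Theorem 1 extends the free-probability bound of [MSS] to every zero and every gap.

*Doubling.* Kunisky, Spielman and Yu [KSY] proved $r_2\le r^2$ for $m=2$ and $N_1=N_2=n$. They did so through a sum-of-squares identity for rank-two permanents, which also covers $m=1$, and they iterated it to control the largest zero. We take the idea of iterated doubling from them. The inequality for arbitrary $m$ and degrees, and its use to locate all the zeros, are new.

*Local laws.* For $m=1$, lattice spacing and Airy limits are due to Gorin and Kleptsyn [GK]. Campbell and Jalowy [CJ] proved lattice spacing for Appell polynomials of Laguerre–Pólya functions, whose limit laws are freely infinitely divisible. To my knowledge, Theorem 3 is the first local result for convolutions of general polynomials, already for $m=2$.

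## 2. Proof of Theorem 2

Write $(x)_k=x(x-1)\cdots(x-k+1)$, and let $V_d$ be the space of real polynomials of degree at most $d$. For a multi-index $j$, put $|j|=\sum_i j_i$.

### 2.1 A sign lemma for Jacobi polynomials

For an integer $N\ge0$ and $b>-1$, define a linear functional on $V_N$ by
$$E_{N,b}[y^k]=\frac{(N+b)_k}{(N)_k}.$$
Checking on monomials gives, for $f\in V_{N-1}$,
$$\begin{gathered}E_{N,b}[yf]=\frac{N+b}NE_{N-1,b}[f],\qquad E_{N,b}[(y-1)f]=\frac bNE_{N-1,b+1}[f],\\ E_{N,b}[y(y-1)f'+(N+b-Ny)f]=0.\end{gathered}\tag{3}$$
For $0\le2j\le N+1$ let
$$J_j^{N,b}(y)=\sum_{k=0}^j(-1)^k\binom jk\frac{(N+b-j+k)_k}{(N+1-2j+k)_k}\,y^{j-k}.$$
These are monic Jacobi polynomials with nonclassical parameters. Comparing coefficients shows that $J=J_j^{N,b}$ satisfies
$$y(y-1)J''+(N+b-Ny)J'=-j(N+1-j)J,\qquad J'=jJ_{j-1}^{N-2,b+1}.\tag{4}$$
For $2\le 2j\le N$ and $c=(N+2-2j)(N+1-2j)$, it also gives the contiguous relations
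$$J_j^{N,b}=J_j^{N-1,b+1}+\frac{j(N+b-j+1)}cJ_{j-1}^{N-1,b+1},\tag{5}$$
$$J_j^{N,b}=J_j^{N-1,b}+\frac{j(b+j-1)}cJ_{j-1}^{N-1,b}.\tag{6}$$

Let $N\ge n\ge j\ge1$ and $P\in V_{n-j}$. Multiply the differential equation by $P$, and use (3) for $E_{n,b}$, with $f=J'P$ in the last identity. This gives
$$j(N+1-j)E_{n,b}[JP]=\frac{b(n+b)}{n(n-1)}E_{n-2,b+1}[J'P']+\frac{b(N-n)}nE_{n-1,b+1}[J'P].\tag{7}$$
The first term on the right is omitted when $P$ is constant.

**Lemma 4.** Suppose $N_i\ge n\ge|j|$ and $2j_i\le N_i+1$ for all $i$. Put
$$I(j)=E_{n,b}\Big[\prod_iJ_{j_i}^{N_i,b}\Big].$$
If $b>0$, then $I(j)\ge0$. If $-1<b<0$ and $j\ne0$, then $I(j)\le0$.

*Proof.* We have $I(0)=1$. For $j\neq0$ we show that $I(j)$ is $b$ times a nonnegative combination of quantities of the same form, with parameter $b+1$ and smaller $|j|$. Both claims then follow by induction.

Relabel so that $j_1$ is maximal. Apply (7) with $J=J_{j_1}^{N_1,b}$ and with $P$ the product of the other factors.

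In the first term, expand $P'$ by the product rule. By (4), the two differentiated factors have parameters $(N_i-2,b+1)$. Each undifferentiated factor satisfies $2j_l\le j_1+j_l\le n-1\le N_l-1$. So (5), followed by (6) with parameters $(N_l-1,b+1)$, writes it as a nonnegative combination of polynomials $J^{N_l-2,b+1}$ of degree at most $j_l$. The resulting products have the required form with $n-2$ in place of $n$.

The second term occurs only if $N_1>n$, and then $N_1-2\ge n-1$. Apply (4) to $J$ and (5) to the other factors, which satisfy $2j_l\le n\le N_l$. The resulting products have the required form with $n-1$ in place of $n$. ∎

From now on $b=-\frac12$. Iterating (7) with $n=N$ gives
$$E_{N,b}[J_j^{N,b}P]=c_j\,E_{N-2j,b+j}[P^{(j)}]\qquad(2j\le N,\ P\in V_{N-j}),\tag{8}$$
where $c_j\neq0$ does not depend on $P$. So the $J_j^{N,b}$ with $2j\le N$ are orthogonal, and $E_{N,b}[(J_j^{N,b})^2]=c_j\,j!$. For $j\le l\le N-j$, the $j$-th Fourier coefficient of $y^l$ is
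$$A_N(l,j)=\binom lj\frac{(N-\frac12)_l}{(N-\frac12)_j}\,\frac{(N-j-l)!}{(N-2j)!}.$$
Hence, for $l\le N$, the remainder
$$y^l-\sum_{j\le\min(l,N-l)}A_N(l,j)J_j^{N,b}$$
is $E_{N,b}$-orthogonal to $V_{N-l}$. It vanishes if $2l\le N$.

By (3), $E_{n,b}[f]$ is a constant multiple of $E_{N,b}[y^{N-n}f]$. This has two consequences. First, for $l\le n\le N$ the remainder is $E_{n,b}$-orthogonal to $V_{n-l}$. Second, by (8), if $2j_i\le N_i$ for all $i$, then $I(j)=0$ unless
$$0\le n-|j|\le N_i-2j_i\quad\text{for all }i.$$
We call such $j$ *admissible*.

Now let $l$ be a multi-index with $|l|\le n$. An admissible $j\le l$ automatically satisfies $j_i+l_i\le N_i$. Replacing the factors of $\prod_i y^{l_i}$ by their expansions, one at a time, we obtain
$$\frac{(n-\frac12)_{|l|}}{(n)_{|l|}}=\sum_{j\le l,\ j\text{ admissible}}I(j)\prod_iA_{N_i}(l_i,j_i).\tag{9}$$

### 2.2 A sum of squares

The *symbol* of $f\in V_d$ is the polynomial $\hat f\in V_d$ with $f=\hat f(D)x^d/d!$. It depends on the nominal degree $d$. For $f_i\in V_{d_i}$ and $d\le\min_i d_i$, put
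$$C_d(f_1,\dots,f_m)=\hat f_1(D)\cdots\hat f_m(D)\,x^d/d!.$$
Then $r=\frac{n!}{\prod N_i!}C_n(p_1,\dots,p_m)$. Translating one $f_i$ translates $C_d$ by the same amount.

Let $S_N$ be the space of symmetric polynomials $\Phi(x,y)$ of degree at most $N$ in each variable, and write $\Phi^\circ(x)=\Phi(x,x)\in V_{2N}$. The elements of $S_N$ are the polynomials of total degree at most $N$ in $x+y$ and $xy$. So $S_N$ is spanned by the polynomials $((x-a)(y-a)+c)^N$.

On $S_N$ define
$$L\Phi=-\Phi_{xy}-N\frac{\Phi_x-\Phi_y}{x-y}.$$
This operator commutes with simultaneous translation of $x$ and $y$, and
$$L(xy+c)^N=N(N-1)c\,(xy+c)^{N-2}.$$
So $L$ maps $S_N$ to $S_{N-2}$. We write $L^j:S_N\to S_{N-2j}$ for the composition of these maps.

Let $p=\prod_{u=1}^N(x-a_u)$, and let $p_{[u]}$ and $p_{[uv]}$ denote $p$ with the indicated factors removed. Since $\sum_ua_up_{[u]}=xp'-Np$, for $\Phi=p(x)p(y)$ we have
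$$(x-y)\Phi_{xy}+N(\Phi_x-\Phi_y)=\sum_{u,v}(a_u-a_v)p_{[u]}(x)p_{[v]}(y).$$
Pairing the terms $(u,v)$ and $(v,u)$ gives
$$L\big(p(x)p(y)\big)=\sum_{u<v}(a_u-a_v)^2p_{[uv]}(x)p_{[uv]}(y).\tag{10}$$

Let $C_d^{\otimes2}$ be the multilinear map that applies $C_d$ in $x$ and in $y$ separately.

**Lemma 5.** For $\Phi_i\in S_{N_i}$,
$$\frac{(2n)!}{\prod(2N_i)!}C_{2n}(\Phi_1^\circ,\dots,\Phi_m^\circ)=\frac{n!^2}{\prod N_i!^2}\sum_{j\text{ admissible}}\gamma_j\,C^{\otimes2}_{n-|j|}(L^{j_1}\Phi_1,\dots,L^{j_m}\Phi_m)^\circ,$$
where
$$\gamma_j=I(j)\prod_i\frac{(N_i)_{2j_i}}{j_i!\,(N_i-\frac12)_{j_i}}.$$

*Proof.* By multilinearity and translation we may take $\Phi_i=(xy+c_i)^{N_i}$. Both sides are then combinations of the monomials $c^lx^{2n-2|l|}$ with $|l|\le n$. Since $(2N)_{2l}=4^l(N)_l(N-\frac12)_l$, the coefficient on the left is
$$(2n)_{2|l|}\prod_i\frac{\binom{N_i}{l_i}}{(2N_i)_{2l_i}}=\frac{(n)_{|l|}(n-\frac12)_{|l|}}{\prod_il_i!\,(N_i-\frac12)_{l_i}}.$$
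The symbol of $L^j(xy+c)^N$, in the variables $s,t$ dual to $x,y$, is
$$N!\sum_{l=j}^{N-j}\frac{(N-j-l)!}{(l-j)!}c^l(st)^{l-j}.$$
So the coefficient on the right is
$$(n)_{|l|}^2\sum_{j\le l,\ j\text{ admissible}}\gamma_j\prod_i\frac{(N_i-j_i-l_i)!}{N_i!\,(l_i-j_i)!}.$$
The two coefficients agree by (9). ∎

Take $\Phi_i=p_i(x)p_i(y)$. The left side of Lemma 5 is $r_2$, and the term $j=0$ is $r^2$. By iterating (10), every other term is $\gamma_j$ times a sum of squares. Lemma 4 gives $\gamma_j\le0$. Hence $r_2\le r^2$.

### 2.3 Interlacing

If all $N_i=n$, and either $m=1$ or $n=1$, then $r_2=r^2$ and we are done. Otherwise (7) gives $\gamma_j<0$ for one of the following admissible indices:

- $j=e_i$, if $N_i>n$;
- $j=e_1+e_2$, if all $N_i=n$.

Suppose all the $p_i$ have simple zeros, and fix an $i$ with $j_i=1$. By Lagrange interpolation, the polynomials $(p_i)_{[uv]}$ span $V_{N_i-2}$. When its other arguments are monic of full degree, $C_{n-|j|}$ maps its $i$-th argument onto $V_{n-|j|}$, because the other symbols have nonzero constant terms. So the squares in the $j$-th term have no common zero, and $r_2<r^2$ on $\mathbb R$.

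Let $\nu_k$ be the number of zeros of $r_2$ above the $k$-th largest zero of $r$. Since $r_2<0$ at that zero, $\nu_k$ is odd and locally constant. It is therefore constant on the connected set of inputs with simple zeros.

To compute it, take $p_1=\prod_{u=1}^{N_1}(x-T^u)$ and $p_i=x^{N_i}$ for $i>1$. Then $r$ and $r_2$ are normalized derivatives of $p_1$ and $p_1^2$. For a polynomial with positive zeros, the $k$-th elementary symmetric function of the zeros is comparable to the product of the $k$ largest, with constants depending only on the degree. Normalized differentiation multiplies this function by a positive constant. So, as $T\to\infty$, the $k$-th largest zero of $r$ and the $(2k-1)$-th and $2k$-th largest zeros of $r_2$ are all of exact order $T^{N_1+1-k}$.

Fix a large $T$ and perturb the inputs slightly so that their zeros are simple. Then $2k-2\le\nu_k\le2k$, so $\nu_k=2k-1$. This is the asserted interlacing. Multiple zeros follow by continuity. ∎

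## 3. Proof of Theorem 1

### 3.1 Part (a)

Iterating Theorem 2 gives, for $M$ a power of 2,
$$\lambda_{M(k-1)+1}(r_M)\le\lambda_k(r)\le\lambda_{Mk}(r_M).\tag{11}$$
Let $\mathcal N_M$ be the counting function of $r_M$. Then $|\mathcal N_M(x)/M-\mathcal N(x)|\le1$. The zero distribution of $r_M$ tends weakly to $\mu$. This proves (a) at continuity points, and hence everywhere by right continuity.

### 3.2 The mean counting error

Put $\xi(x)=\mathcal N(x)-n\mu(-\infty,x]$. Corrections of order $1/n$ have been studied through moments in [AGP]. We need them in the following analytic form. The proof uses Laplace transforms, as in [Ma].

**Lemma 6.** Along a convergent sequence, $\xi$ tends weak\* in $L^\infty(\mathbb R)$ to $\frac1{2\pi}\arg\Delta^\infty(x+i0)$. This limit has absolute value at most $\frac14$.

*Proof.* We first bound $\Delta$. The argument applies equally to $\Delta^\infty$. There are finite positive measures $\sigma_i$, supported in the convex hull of $\operatorname{supp}\mu_i$, with
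$$H_i(w)=\text{real constant}+\int\frac{d\sigma_i(a)}{a-w}.$$
For $z\in\mathbb C^+$ put $t_i=\operatorname{Im}H_i(w_i)/\operatorname{Im}F_i(w_i)\in[0,1)$. This representation and (2) give
$$|\rho_i|\le\int\frac{d\sigma_i(a)}{|w_i-a|^2}=\frac{t_i}{1-t_i},\qquad\sum_i\tau_it_i=1-\frac{\operatorname{Im}z}{\operatorname{Im}F(z)}<1.\tag{12}$$
The polynomial
$$1-\Delta=\sum_{\emptyset\neq S\subseteq\{1,\dots,m\}}\Big(\sum_{i\in S}\tau_i-1\Big)\prod_{i\in S}\rho_i$$
has nonnegative coefficients. Substituting $t_i/(1-t_i)$ for $\rho_i$ therefore gives
$$|1-\Delta|\le1-\frac{1-\sum_i\tau_it_i}{\prod_i(1-t_i)}<1.\tag{13}$$
In particular $|\arg\Delta|<\pi/2$ on $\mathbb C^+$.

Next, translate so that all zeros of the $p_i$ lie in $[-B,-1]$. Integration by parts gives
$$r(z)=e^{nU(z)}h(z),\qquad h(z)=\exp\int\frac{\xi(x)}{z-x}\,dx .$$
Since $|\xi|\le1$, the functions $\log h$ are uniformly bounded and equicontinuous on $[0,\infty)$.

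For a monic $f$ of degree $d$, put
$$\phi_f(s)=\frac{\hat f(s)}{d!}=\frac{s^{d+1}}{d!}\int_0^\infty e^{-sx}f(x)\,dx .$$
The coefficient of $s^k$ in $\phi_{p_i}$ lies in $[0,B^k/k!]$, and the constant term is 1. The polynomial $\phi_r$ is the truncation of $\prod_i\phi_{p_i}$ at degree $n$. At $s=ng$, with $g>0$ fixed and small, the omitted terms total at most $\sum_{k>n}(mBng)^k/k!\to0$. Hence
$$\phi_r(ng)\Big/\prod_i\phi_{p_i}(ng)\to1.\tag{14}$$

Let $z=K(g)$ and $w_i=K_i(g/\tau_i)$, and put
$$\Lambda_\nu(g)=U_\nu(K_\nu(g))-gK_\nu(g)+\log g+1.$$
The potentials are strictly concave on $[0,\infty)$, uniformly on compact sets. Laplace's method and Stirling's formula give
$$\phi_r(ng)\sim h(z)F'(z)^{-1/2}e^{n\Lambda_\mu(g)},\qquad\phi_{p_i}(ng)\sim F_i'(w_i)^{-1/2}e^{N_i\Lambda_{\mu_i}(g/\tau_i)}.$$
Since $\Lambda_\nu'=-R_\nu$ and $\Lambda_\nu(0+)=0$, we have $n\Lambda_\mu(g)=\sum_iN_i\Lambda_{\mu_i}(g/\tau_i)$. So the exponentials cancel in (14). For later use, by (2) and analytic continuation this identity can be written
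$$e^{nU(z)}=F(z)^n\prod_i\frac{p_i(w_i(z))}{(\tau_iF(z))^{N_i}}\qquad(z\in\mathbb C^+).\tag{15}$$

Differentiating (2) gives $\prod_iF_i'(w_i)/F'(z)=\Delta(z)$. Thus (14) says that $h(z)\Delta(z)^{1/2}\to1$. Every weak\* limit point $\xi^\infty$ therefore satisfies
$$\int\frac{\xi^\infty(x)}{z-x}\,dx=-\frac12\log\Delta^\infty(z)$$
for large real $z$, and by analytic continuation on $\mathbb C^+$. Stieltjes inversion and (13) complete the proof. ∎

### 3.3 Part (b)

Let $x\notin\operatorname{supp}\mu$ and $\kappa=n\mu(-\infty,x]$. Apply Lemma 6 to the sequence $r_M$, $M=1,2,3,\dots$. Near $x$, its counting error is the nondecreasing function $\mathcal N_M-M\kappa$. Its value at $x$ lies between its averages over short intervals to the left and to the right of $x$. Therefore
$$\limsup_{M\to\infty}|\mathcal N_M(x)-M\kappa|\le\tfrac14 .$$

If $\kappa$ were not an integer, $M\kappa$ would be at distance at least $\frac13$ from $\mathbb Z$ for infinitely many $M$. So $\kappa$ is an integer, and $\mathcal N_M(x)=M\kappa$ for large $M$. For $M$ a large power of 2, (11) gives
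$$\lambda_\kappa(r)\le\lambda_{M\kappa}(r_M)\le x<\lambda_{M\kappa+1}(r_M)\le\lambda_{\kappa+1}(r),$$
with one side omitted if $\kappa=0$ or $\kappa=n$. This proves (b).

In particular $\mathcal N$ is locally constant off $\operatorname{supp}\mu$, so $r$ has no zeros there. Suppose $\lambda_k>Q(k/n)$. Between these two points, $\mathcal N\le k-1$ and $n\mu(-\infty,x]\ge k$. By (a), both are equalities. The interval between them thus misses the support, which contradicts (b). The lower bound in (1) is proved in the same way. ∎

## 4. Two consequences

**Jacobi polynomials.** Let $\alpha,\beta\ge0$ and $d\ge1$ be integers. Take $m=1$, $p_1=(x-1)^{d+\alpha}(x+1)^{d+\beta}$ and $n=d+\alpha+\beta$. Then $r$ is proportional to $(x-1)^\alpha(x+1)^\beta P_d^{(\alpha,\beta)}(x)$. Corollary 2.3 of [DS], applied to $r_M$, identifies $\mu$.

By Theorem 1, all zeros of $P_d^{(\alpha,\beta)}$ lie in $[x_-,x_+]$, where
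$$x_\pm=\frac{\beta^2-\alpha^2\pm4\sqrt{d(d+\alpha)(d+\beta)(d+\alpha+\beta)}}{(2d+\alpha+\beta)^2}.$$
For $x$ in this interval,
$$\Big|\#\{\text{zeros}\le x\}-\frac{2d+\alpha+\beta}{2\pi}\int_{x_-}^x\frac{\sqrt{(x_+-y)(y-x_-)}}{1-y^2}\,dy\Big|\le1.$$
For integer parameters, the Jacobi limit laws and extreme-zero limits of [DS] are rescalings of this single statement.

**Multiplicative convolution.** Let $p$ be monic with real zeros $a_1,\dots,a_n$, and let $q$ be monic with positive zeros $b_1,\dots,b_n$. Their multiplicative convolution is the real-rooted polynomial
$$(p\boxtimes_nq)(x)=\frac1{n!}\sum_{\pi\in\mathfrak S_n}\prod_u(x-a_ub_{\pi(u)}).$$

**Corollary 7.** Theorem 1 holds for $p\boxtimes_nq$ and $\mu_p\boxtimes\mu_q$.

*Proof.* Let $q_x$ be monic with zeros $-x/b_u$. The analogous permutation formula for $\boxplus_n$ [MSS] gives
$$(p\boxtimes_nq)(x)=(p\boxplus_nq_x)(0)\prod_ub_u .$$
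The ordered zeros of a finite free convolution are monotone in those of each input [AFPU, Theorem 4.4]. So the $k$-th zero of $p\boxplus_nq_x$ decreases in $x$ at rate at least $1/\max_u b_u$, and vanishes at a unique $x_k$. The $x_k$ are the ordered zeros of $p\boxtimes_nq$. This is clear in the generic case of simple zeros, and follows in general by continuity.

Hence the counting function of $p\boxtimes_nq$ at $x$ equals that of $p\boxplus_nq_x$ at $0$. For free variables $a,b$ with laws $\mu_p,\mu_q$,
$$b^{1/2}ab^{1/2}-x=b^{1/2}(a-xb^{-1})b^{1/2}.$$
Congruence by an invertible element preserves invertibility and the trace of the spectral projection of $(-\infty,0]$. Now apply Theorem 1 to $p$ and $q_x$ at the point $0$. ∎

## 5. Proof of Theorem 3

### 5.1 An exact integral formula

Suppose that $x\in\mathbb R$, $F=|F|e^{i\theta}\neq0$, $w_i\notin\operatorname{supp}\mu_i$ and $t_i\in(0,1)$ satisfy
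$$F_i(w_i)=\tau_iF,\quad x=F+\sum_i(w_i-\tau_iF),\quad1-t_i=\frac{|G_i(w_i)|^2}{\int|w_i-a|^{-2}d\mu_i},\quad\sum_i\tau_it_i=1.\tag{16}$$
For $w_i\in\mathbb C^+$, this $t_i$ agrees with the one in (12). In both applications, $F$ and the $w_i$ will be bounded, and $|F|$, $t_i$, $1-t_i$ and $\operatorname{dist}(w_i,\operatorname{supp}\mu_i)$ will be bounded below. The positive constants $c,C$ below are then uniform in large $n$.

Let $c_i$ be the mean of the probability measure $\tilde\mu_i\propto|w_i-a|^{-2}\mu_i$. Since
$$G_i(w_i)=(\bar w_i-c_i)\int|w_i-a|^{-2}d\mu_i,$$
we get $w_i-c_i=(1-t_i)\tau_iF$. Hence $\sum_ic_i=x$.

For a zero $a$ of $p_i$, put $\alpha=(c_i-a)/|w_i-c_i|$. Then $1+\alpha e^{-i\theta}=(w_i-a)/(w_i-c_i)$. Under $\tilde\mu_i$, the variable $\alpha$ has mean $0$ and variance $t_i/(1-t_i)$. So for $\zeta_i\in\mathbb C$,
$$\int\frac{|1+\alpha\bar\zeta_i|^2}{|1+\alpha e^{-i\theta}|^2}\,d\mu_i=1-t_i+t_i|\zeta_i|^2=:v_i.\tag{17}$$

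Put $s_i=\tau_it_i$ and $Z=\sum_is_i\zeta_i$. Define
$$W=F^n\prod_i\frac{p_i(w_i)}{(\tau_iF)^{N_i}},\qquad\Psi(\zeta)=(Ze^{-i\theta})^n\prod_i\Big(v_i^{-N_i}\prod_{p_i(a)=0}\frac{1+\alpha\bar\zeta_i}{1+\alpha e^{-i\theta}}\Big),$$
with zeros counted by multiplicity. The measure
$$dm_i=\frac{(N_i+1)t_i(1-t_i)}{\pi v_i^2}\,d^2\zeta_i$$
has total mass $N_i+1$. We claim that, for every $\epsilon\in\mathbb C$,
$$r(x+\epsilon)=W\int_{\mathbb C^m}\Psi(\zeta)\Big(1+\frac\epsilon{|F|Z}\Big)^n\prod_idm_i.\tag{18}$$
Indeed, polar coordinates and the beta integral give, for $k\le N_i$,
$$\int(s_i|F|\zeta_i)^k\Big(\frac{1-t_i}{v_i}\Big)^{N_i}\prod_a(1+\alpha\bar\zeta_i)\,dm_i=\frac{e_k\big((c_i-a)_a\big)}{\binom{N_i}k},$$
where $e_k$ is the elementary symmetric function. The right side is $k!$ times the $k$-th coefficient of $\phi_{p_i(c_i+\cdot)}$. Expanding $(\epsilon+|F|Z)^n$ by the multinomial theorem proves (18).

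### 5.2 The maxima of the integrand

Let $B_i$ be the ratio of the geometric to the arithmetic $\mu_i$-mean of the integrand in (17). This use of the two means is in the spirit of Roos [Ro]. Then
$$|\Psi|^{2/n}=\frac{|Z|^2}{\prod_iv_i^{\tau_i}}\prod_iB_i^{\tau_i}.$$

First, we have
$$\Big(\sum_is_i|\zeta_i|\Big)^2\le\prod_iv_i^{\tau_i}.\tag{19}$$
To see this, use Bernoulli's inequality $v_i^{\tau_i}\ge1-s_i+s_i|\zeta_i|^2$. Then merge the factors two at a time, until the total weight is $\sum_i s_i=1$. With $s=s_1+s_2\le1$ and $sy=s_1y_1+s_2y_2$, the merging step is
$$(1-s_1+s_1y_1^2)(1-s_2+s_2y_2^2)-(1-s+sy^2)=s_1s_2\big[(y_1y_2-1)^2+(s^{-1}-1)(y_1-y_2)^2\big]\ge0.$$

Second, let $Y$ be the integrand in (17) divided by $v_i$. It is uniformly bounded and has mean 1, so
$$\log B_i=\int\log Y\,d\mu_i\le-c\int(Y-1)^2d\mu_i.$$
The function $(Y-1)|1+\alpha e^{-i\theta}|^2$ is a quadratic polynomial in $\alpha$. By the three-point hypothesis, the Gram matrix of $1,\alpha,\alpha^2$ in $L^2(\mu_i)$ is uniformly positive definite. Reading off the constant and linear coefficients gives
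$$\log B_i\le-c\big[(1-1/v_i)^2+(\operatorname{Re}\zeta_i/v_i-\cos\theta)^2\big].\tag{20}$$

By (19) and (20), $|\Psi|\le1$. Moreover $|\Psi|^{1/n}$ can be close to 1 only if every $\zeta_i$ is close to $e^{\pm i\theta}$ and their arguments nearly agree. The $n$-th root of the modulus of the integrand in (18) is at most $|\Psi|^{1/n}+C|\epsilon|$. So when $\epsilon=o(1)$, the integral outside fixed neighbourhoods of the points $\zeta^\pm=(e^{\pm i\theta},\dots,e^{\pm i\theta})$ is $O(e^{-cn})$.

Near $\zeta^+$ write $\zeta_l=e^{\eta_l+i(\theta+\varphi_l)}$. Then $\Psi=e^{nS}$, where
$$S=\log\sum_ls_le^{\eta_l+i\varphi_l}+\sum_l\tau_l\big[\ell_l(\eta_l-i\varphi_l)-\log(1-t_l+t_le^{2\eta_l})\big],$$
$$\ell_l(y)=\int\log\frac{1+\alpha e^{y-i\theta}}{1+\alpha e^{-i\theta}}\,d\mu_l .$$
The function $S$ is analytic and bounded in a fixed complex neighbourhood of $0$. We have
$$\ell_l'(y)=1-XG_l(c_l+X),\qquad X=(w_l-c_l)e^{-y}.\tag{21}$$
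So $\ell_l'(0)=t_l$, and therefore $S(0)=0$ and $\nabla S(0)=0$. For small real $(\eta,\varphi)$, (19) and (20) give
$$\operatorname{Re}S\le-c\sum_l\big[\eta_l^2+(\varphi_l-\varphi_1)^2+(\cos(\theta+\varphi_l)-\cos\theta)^2\big].\tag{22}$$

### 5.3 The bulk

We first continue (2) to the real axis. Consider the limit data at $z=x_0+i\delta$, with $\delta\downarrow0$, and drop the superscript for the moment. The $w_i$ are bounded, because $F_i(w_i)=\tau_iF$ is bounded. Since $\sigma_i\ne0$, (12) gives $t_i\ge c$. As $\sum_i\tau_it_i<1$, and either $m\ge2$ or $\tau_1>1$, we also have $t_i\le1-c$. Thus $\operatorname{Im}w_i=(1-t_i)\tau_i\operatorname{Im}F\ge c$.

Take a limit point $w^0\in(\mathbb C^+)^m$ of $(w_i)$. Each $\sigma_i$ has at least two points in its support, so the first inequality in (12) is strict at $w^0$. The proof of (13) therefore still gives $|1-\Delta|<1$ there.

Now $\Delta$ is the Jacobian determinant in $w$ of the system
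$$F_i(w_i)-\tau_i\Big(z+\sum_lH_l(w_l)\Big)=0\qquad(1\le i\le m).$$
By the implicit function theorem, for $z$ in a fixed disc about $x_0$, the limit system and the systems with large $n$ have unique solutions near $w^0$. These are analytic and converge uniformly as $n\to\infty$.

The subordination functions converge near infinity, hence locally uniformly on $\mathbb C^+$ by Montel's theorem. So they agree with these solutions near a suitable point $x_0+i\delta$, and then on the whole upper half-disc. Consequently, on an interval $\Omega$ about $x_0$, the densities of $\mu$ are positive and analytic and converge uniformly to $\varrho$. Also (16) holds for $x\in\Omega$, with the uniform bounds required in §5.1.

Here $\sin\theta\ge c$, so (22) gives $\operatorname{Re}S\le-c|(\eta,\varphi)|^2$. Put $\epsilon=u/n$ in (18), rescale $(\eta,\varphi)$ by $n^{-1/2}$, and use dominated convergence. The neighbourhood of $\zeta^+$ contributes
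$$W\big(A(x)e^{uG(x+i0)}+o(1)\big).$$
The function $A$ is continuous and independent of $n$. It does not vanish, because it is a positive multiple of a Gaussian integral whose exponent has negative definite real part. Conjugating $\zeta$ gives the contribution of $\zeta^-$.

By (15), $\arg W=\pi n\mu(x,\infty)$ modulo $2\pi$. Hence, uniformly for $x\in\Omega$ and bounded complex $u$,
$$\frac{r(x+u/n)}{|W|}=2|A(x)|\,e^{u\operatorname{Re}G(x+i0)}\cos\big(\pi n\mu(x,\infty)+\arg A(x)-\pi\varrho(x)u\big)+o(1).$$
Shrink $\Omega$ slightly and take $x=\lambda_k$. Hurwitz's theorem gives the spacing assertion.

Put $d_k=k-\frac12-n\mu(-\infty,\lambda_k]$, and choose a continuous branch of $\arg A$. Setting $u=0$ shows that $d_k+\arg A(\lambda_k)/\pi$ is within $o(1)$ of an integer. The spacing assertion gives $d_{k+1}-d_k=o(1)$, so this integer, say $\iota_n$, does not depend on $k$.

The average of $\xi$ over $(\lambda_k,\lambda_{k+1})$ is $d_k+o(1)$. By Lemma 6, $\iota_n-\arg A/\pi$ therefore tends weakly on $\Omega$ to $\arg\Delta^\infty/(2\pi)$. Since $\iota_n$ is an integer, the two continuous functions are equal for large $n$. This proves (a).

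### 5.4 The edge

For $g>0$ let $w_i=K_i(g/\tau_i)$, taken to the right of $\operatorname{supp}\mu_i$. The third equation of (16) then reads $t_i=\rho_i/(1+\rho_i)$, and direct differentiation gives
$$g^2K'(g)=\sum_i\tau_it_i-1.$$
The quantity $\rho_i=\int(w_i-a)^{-2}d\sigma_i$ has positive derivative in $g$. So a critical point of $K$ is unique and has $K''>0$. The same holds for $K^\infty$. Local uniform convergence gives the critical points $g=g_n\to g^\infty$ and the lower bound on $K''(g_n)$.

Put $x=K(g_n)$. The inverse of $K$ on $(0,g_n)$ continues $G$ analytically, with real values, to $(x,\infty)$. So $\mu(x,\infty)=0$, and by Theorem 1 no zero of $r$ exceeds $x$.

Equations (16) hold at $x$, with $F=1/g$, $\theta=0$ and the required uniform bounds. The two maxima $\zeta^\pm$ now coincide. Use the coordinates
$$\varphi=\varphi_1,\qquad y=(\eta_1,\dots,\eta_m,\varphi_2-\varphi_1,\dots,\varphi_m-\varphi_1).$$
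By (22), $\operatorname{Re}S\le-c(|y|^2+\varphi^4)$ for small real $(y,\varphi)$.

Let $X_l=w_l-c_l=-G_l(w_l)/G_l'(w_l)$. From (21),
$$\ell_l''(0)=0,\qquad\ell_l'''(0)=2(1-t_l)-X_l^3G_l''(w_l).$$
Differentiating $K$ twice gives
$$g^3K''(g)=2+\sum_l\tau_l\big(X_l^3G_l''(w_l)-2\big)=-\sum_l\tau_l\ell_l'''(0).$$
With $\beta=g^3K''(g)/2>0$, we obtain, also for complex $\varphi$,
$$\partial_\varphi S=i\Big(1-\sum_l\tau_l\ell_l'(\eta_l-i\varphi_l)\Big)=-i\beta\varphi^2+O(|y||\varphi|+|y|^2+|\varphi|^3).\tag{23}$$
Therefore
$$S=-\mathcal Q(y)-\frac{i\beta\varphi^3}3+O(|y|^3+|y|^2|\varphi|+|y||\varphi|^2+|\varphi|^4),$$
where $\mathcal Q$ is a quadratic form. It converges as $n\to\infty$, and its real part is uniformly positive definite.

Put $\epsilon=un^{-2/3}$ in (18), with $u$ bounded and complex. Near the maximum,
$$(1+\epsilon g/Z)^n=\exp\Big(n^{1/3}ug\big(1-i\varphi+O(|y|+|\varphi|^2)\big)+O(n^{-1/3})\Big).$$
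In a small fixed box, move the $\varphi$-contour down by $\delta=n^{-1/3}$. The density of $\prod_i dm_i$ does not depend on $\varphi$, and the vertical sides contribute $O(e^{-cn})$. Integrating (23) vertically gives, for real $(y,\varphi)$ in the box,
$$\operatorname{Re}S(y,\varphi-i\delta)\le-c(|y|^2+\delta\varphi^2)+C\delta^3.$$

Now divide by $e^{n^{1/3}ug}$, and rescale $y$ by $n^{-1/2}$ and $\varphi$ by $n^{-1/3}$. The integrand is dominated by a fixed Gaussian. The $y$-integral tends to a nonzero constant. With $g$ and $\beta$ replaced by their limits, the $\varphi$-integral tends to
$$\int_{\mathbb R-i}e^{-i\beta\varphi^3/3-iug\varphi}\,d\varphi=2\pi\beta^{-1/3}\operatorname{Ai}(ug\beta^{-1/3}).$$
So, for some constant $A_0\ne0$ and locally uniformly in $u\in\mathbb C$,
$$\frac{r(x+un^{-2/3})}{Wn^{1/6}e^{n^{1/3}ug_n}}\longrightarrow A_0\operatorname{Ai}\Big(u\,\big((K^\infty)''(g^\infty)/2\big)^{-1/3}\Big).$$
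Since no zero of $r$ exceeds $x$, Hurwitz's theorem proves (b). ∎

## References

[AFPU] O. Arizmendi, K. Fujie, D. Perales, Y. Ueda, *S-transform in finite free probability*, arXiv:2408.09337.

[AGP] O. Arizmendi, J. Garza-Vargas, D. Perales, *Finite free cumulants: multiplicative convolutions, genus expansion and infinitesimal distributions*, Trans. Amer. Math. Soc. 376 (2023).

[AP] O. Arizmendi, D. Perales, *Cumulants for finite free convolution*, J. Combin. Theory Ser. A 155 (2018).

[BB] S. Belinschi, H. Bercovici, *Atoms and regularity for measures in a partially defined free convolution semigroup*, Math. Z. 248 (2004).

[Bi] P. Biane, *Processes with free increments*, Math. Z. 227 (1998).

[CJ] A. Campbell, J. Jalowy, *Pólya–Schur problems and free probability*, arXiv:2605.31356.

[DS] H. Dette, W. J. Studden, *Some new asymptotic properties for the zeros of Jacobi, Laguerre and Hermite polynomials*, Constr. Approx. 11 (1995).

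[Fu] K. Fujie, *Regularity and convergence properties of finite free convolutions*, arXiv:2505.15575.

[GK] V. Gorin, V. Kleptsyn, *Universal objects of the infinite beta random matrix theory*, arXiv:2009.02006.

[HK] J. Hoskins, Z. Kabluchko, *Dynamics of zeroes under repeated differentiation*, arXiv:2010.14320.

[KSY] D. Kunisky, D. A. Spielman, X. Yu, *Inequalities for rank-two permanents and finite free convolutions*, arXiv:2608.28520.

[LR] J. Leake, N. Ryder, *On the further structure of the finite free convolutions*, arXiv:1811.06382.

[Ma] A. W. Marcus, *Polynomial convolutions and (finite) free probability*, arXiv:2108.07054.

[MSS] A. W. Marcus, D. A. Spielman, N. Srivastava, *Finite free convolutions of polynomials*, Probab. Theory Related Fields 182 (2022).

[NS] A. Nica, R. Speicher, *On the multiplication of free N-tuples of noncommutative random variables*, Amer. J. Math. 118 (1996).

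[Ro] B. Roos, *On Bobkov's approximate de Finetti representation via approximation of permanents of complex rectangular matrices*, Proc. Amer. Math. Soc. 143 (2015).

[St] S. Steinerberger, *Free convolution powers via roots of polynomials*, arXiv:2009.03869.

[Wa] J. L. Walsh, *On the location of the roots of certain types of polynomials*, Trans. Amer. Math. Soc. 24 (1922).
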